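# Worldline algorithms with provably short autocorrelation times for the Hubbard chain

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct two worm algorithms for worldline simulations of the one-dimensional Hubbard model and prove bounds on their autocorrelation times. An elementary step changes one plaquette, and no determinant is evaluated. The bounds hold at every temperature for the open chain, either repulsive and half filled or attractive at any filling. On a space-time lattice of $M$ points, the first algorithm decorrelates every observable in $O(M^5)$ steps at any coupling. For $|U|\ge16t$ and fixed $\tau U$, where $\tau$ is the time step, the second needs only $O(M^2\log^2M)$ steps per effectively independent measurement. In this regime we also improve the best published operation count for the ground-state energy. By contrast, the plaquette, loop-flip and loop-exchange algorithms can need a time exponential in the inverse temperature.

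## I. Introduction

The worldline method [1] is attractive for fermions in one dimension because its weights are positive products of local factors. Its weakness is slow decorrelation. Kawashima, Gubernatis and Evertz [2] introduced loop-flip and loop-exchange moves for the Hubbard chain and measured large gains over plaquette flips, particularly at half filling and strong coupling. They also found that a slow mode survives in the particle number. Their evidence on efficiency was numerical.

Worm and directed-loop updates [3,4] later became the standard tools, and several simultaneous worms have been used for paired systems [5]. Rigorous results have lagged behind. The mixing bounds of Crosson and Harrow for sign-free chains grow exponentially with the inverse temperature [6]. Polynomial bounds are known for XY models [7] and, through the work of Chen and Liu [8], for six-vertex and bipartite Heisenberg models. The local condition used in [8] fails for the vertex that couples up and down worldlines.

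Rayudu, Takahashi, Parekh and Zhao [9] and Yang *et al.* [10] recently avoided this obstacle by integrating out the fermions. They obtained polynomial-time algorithms for the attractive and the half-filled bipartite Hubbard models on general graphs. Their Markov chains are determinantal, in the spirit of [11], and each move requires linear algebra on the whole space-time lattice. The explicit count in [10], specialized to a chain of $N$ sites with bounded couplings, is $\tilde O(N^{13}\epsilon^{-13/2})$ operations for the ground-state energy to accuracy $\epsilon$.

Polynomial-time solvability of our models is therefore known. We show that local worldline moves achieve it, which to our knowledge is new, and that at strong coupling they give a smaller bound. The idea is to use determinants only in the proof. A fermionic amplitude with defects is dominated by the unsigned weight of the same worldlines, and each determinantal move can be realized by rearranging worldlines near the defects.

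Section II defines the model and the autocorrelation times. Section III describes the two algorithms. Section IV states and proves the bounds and compares them with the behavior of the algorithms of [2]. Section V lists what remains open, in particular the doped repulsive chain. We report no simulations.

## II. Background and Definitions

### A. Hubbard model

On an open chain of $N\ge2$ sites, let
$$
H=-\sum_{i<N,\,\sigma}t_i\,(c^\dagger_{i\sigma}c_{i+1,\sigma}+{\rm h.c.})+\sum_iV_i,\qquad 0<t_i\le t,
$$
$$
V_i=U_i(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12)-\mu_i(n_{i\uparrow}+n_{i\downarrow}-1)-h_i(n_{i\uparrow}-n_{i\downarrow}).
$$
We treat two cases:

- the half-filled repulsive chain, with $U_i\ge0$, $\mu_i=0$ and arbitrary $h_i$;
- the attractive chain, with $U_i\le0$, $h_i=0$ and arbitrary $\mu_i$.

The substitution $n_{i\downarrow}\to1-n_{i\downarrow}$ preserves the hopping weights below and maps the first case to the second. We therefore use the attractive variables throughout.

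With $\tau=\beta/L$, we assume
$$
\tau t\le1,\qquad\tau|U_i|\le1,
$$
and write $U=\min_i|U_i|$ and $y=\tau U$. The main runs of [2] had $y=1/2$. The letter $C$ denotes absolute constants.

### B. Worldlines

We use the checkerboard decomposition of [1,2]. It has $M=2NL$ points $v=(i,l)$, with $l$ taken modulo $2L$. Between slices $l$ and $l+1$, the bonds $(i,i+1)$ with $i\equiv l\pmod 2$ carry plaquettes, and an uncovered end site carries an idle link. Plaquettes and idle links are called *cells*.

Each cell conserves the particle number of each spin. For one spin, a plaquette has weight $1$ if it is empty or full, $c=\cosh\tau t_i$ if a single particle stays, and $s=\sinh\tau t_i$ if it hops. Idle links have weight $1$.

A point $v$ has a lower *leg* in the cell below it and an upper leg in the cell above. We allow their occupancies $n_v^-$ and $n_v^+$ to differ. The point is a *source* if $(n^-_v,n^+_v)=(0,1)$ and a *sink* if $(n^-_v,n^+_v)=(1,0)$. Both are called *defects*.

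A one-spin configuration $\omega$ and a two-spin configuration $x=(\omega,\omega')$ have the weights
$$
u(\omega)=\prod_{\rm cells}(\text{cell weight})\prod_vz_v^{\,n_v^-},\qquad
W(x)=u(\omega)u(\omega')\prod_v\bigl(1+\lambda_vn_v^-n_v'^-\bigr). \tag{1}
$$
Here $z_v^{n+n'}(1+\lambda_vnn')$ is $e^{-\tau V_i/2}$, normalized to $1$ on an empty site. Thus
$$
1+\lambda_v=e^{\tau|U_i|/2},\qquad z_v^2(1+\lambda_v)=e^{\tau\mu_i},\qquad0\le\lambda_v\le1 .
$$
A configuration without defects is *closed*. The closed configurations have total weight $Z$, and $\pi=W/Z$ is the usual worldline distribution.

### C. Autocorrelation times

For a function $g$ of closed configurations, let $\Gamma_g(k)$ be its normalized equilibrium autocorrelation after $k$ Monte Carlo steps (MCS). Then
$$
\tau_{\rm int}^g=\tfrac12+\sum_{k\ge1}\Gamma_g(k),
$$
and $e^{-1/\tau_{\exp}}$ is the largest nontrivial eigenvalue of one MCS. Variances refer to $\pi$, and ${\rm osc}\,g=\max g-\min g$.

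## III. New Algorithms

### A. The anchored-worm algorithm (Algorithm $A$)

For each spin, place a *token* on every empty lower leg and on every occupied upper leg. Particle conservation says that each plaquette holds two tokens of each spin and each idle link holds one. There are $2M$ tokens in all. For a given spin, a point is a source if it has two tokens and a sink if it has none. Each spin has as many sources as sinks.

A *face* $\varphi$ is a configuration with one token removed. Its sources and sinks are defined by the same token counts. We give it the rate
$$
r(\varphi)=\begin{cases}M&\text{if it has no source},\\ 1&\text{if it has sources and all lie at one point},\\ 0&\text{otherwise.}\end{cases} \tag{2}
$$
In the middle case we call the face *anchored*. Let $r(x)$ be the sum of the rates of the $2M$ faces of $x$. An *elementary step* has two parts.

1. Remove a token, choosing the face $\varphi$ with probability $r(\varphi)/r(x)$.
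2. Put it on a free leg of the same cell and spin, possibly its old leg, with probability proportional to the resulting weight $W$.

An *update* starts from a closed configuration and repeats elementary steps until the configuration is closed again. One MCS consists of $18M^2$ updates. At most three sources are ever present, and if there are three, two of them coincide. In the repulsive variables, a coinciding pair is a spin flip.

### B. The tethered-worm algorithm (Algorithm $A_R$)

Algorithm $A$ spends most of its time on worms that open far from the existing ones. The second algorithm discourages them.

Define the distance between two points as $\max(|\Delta i|,\,y|\Delta l|)$, with $\Delta l$ measured around the time circle. Fix $R\ge1$. An anchored face is *near* if its sinks are pairwise within distance $4R$. Algorithm $A_R$ is Algorithm $A$ with the rate of all other anchored faces lowered from $1$ to $1/M$.

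In either algorithm, apart from a few tokens at the defects, the rate of a token depends only on whether it lies in an intersection of at most three rectangles. An elementary step therefore takes $O(1)$ arithmetic operations.

### C. Detailed balance

Let $W_\varphi=\sum_{x\supset\varphi}W(x)$. The transition matrix $\Pi$ of an elementary step satisfies
$$
W(x)r(x)\,\Pi(x,x')=\sum_{\varphi\subset x,\,x'}r(\varphi)\,W(x)W(x')/W_\varphi .
$$
Hence $\Pi$ is reversible with respect to $Wr$ and positive semidefinite. Its Dirichlet form is
$$
\mathcal E(g)=\sum_\varphi r(\varphi)D_\varphi(g),\qquad D_\varphi(g)=\min_h\sum_{x\supset\varphi}W(x)\,(g(x)-h)^2 .
$$

In block form, with $\rm c$ for closed and $\rm o$ for the other reachable configurations, an update has the matrix $Q=\Pi_{\rm cc}+\Pi_{\rm co}(1-\Pi_{\rm oo})^{-1}\Pi_{\rm oc}$. It is also positive semidefinite. Since $r(x)=2M^2$ for every closed $x$, it is reversible with respect to $\pi$.

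Let $\tilde g$ be the harmonic extension of $g$, which has the same oscillation. The Dirichlet principle and Kac's return-time formula give
$$
\langle g,(1-Q)g\rangle_\pi=\frac{\mathcal E(\tilde g)}{2M^2Z},\qquad
\text{mean number of steps per MCS}\le\frac9Z\sum_xW(x)r(x). \tag{3}
$$

## IV. Results

All statements refer to the models of Sec. II A and hold for every $N$ and $\beta$. Costs per MCS are equilibrium means.

**Theorem 1.** *Algorithm $A$ has $\tau_{\exp}\le1$, and hence $\tau^g_{\rm int}<1.1$ for every $g$. One MCS costs at most $CM^5$ steps.*

**Theorem 2.** *Let $U\ge16t$ and $0<\delta<1$, and take $R=200\ln[CM^2/(y\delta)]$. Algorithm $A_R$ has $\tau_{\exp}\le M$ and*
$$
\tau_{\rm int}^g\le5+6M\delta\,\frac{({\rm osc}\,g)^2}{{\rm Var}\,g}.
$$
*One MCS costs at most $CM^2R^2/y^3$ steps.*

Taking $\delta$ to be an inverse power of $M$ covers every observable whose range is polynomially bounded in units of its standard deviation. At fixed $y$, an effectively independent measurement then costs $O(M^2\log^2M)$ steps.

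**Theorem 3.** *Let $U\ge16t$, $0<\epsilon\le1$ and $\mathcal V=N[\beta(\max_i|\mu_i|+2t)+\ln(20N/\epsilon)]$. Starting from the empty configuration, one can estimate $\ln Z$ within $\epsilon$, with probability at least $3/4$, in $\tilde O(\mathcal VM^2y^{-3}\epsilon^{-2})$ steps. For couplings of order one, the ground-state energy is obtained within $\epsilon$ in $\tilde O(N^{11}\epsilon^{-11/2})$ steps.*

### A. An exchange inequality

Let $f\ge0$ be a weight on the $m$-element subsets of a finite set. We call $f$ *admissible* if two conditions hold:

- Its support is connected under exchanges of one element.
- For every $(m-2)$-set $\sigma$, the matrix $F_{ab}=f(\sigma+a+b)$, with zero diagonal, has at most one positive eigenvalue.

Mark some disjoint pairs of elements, and call a set *proper* if it contains no marked pair.

**Lemma 1.** *For admissible $f$ and any $g$,*
$$
\min_h\sum_{B\ {\rm proper}}f(B)(g(B)-h)^2\le\sum_{\substack{\varphi\ {\rm proper}\\|\varphi|=m-1}}\min_h\sum_af(\varphi+a)(g(\varphi+a)-h)^2 .
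$$

This is a hard-constraint limit of the soft-intersection inequality of Chen and Liu [8], and the method of proof is theirs. We derive the form we need.

*Proof.* Let $p(B)$ count the marked pairs in $B$, and put $w=fq^p$ with $0<q<1$. Let $h(\varphi)$ be the $f$-weighted mean of $g(\varphi+a)$. For $a\in B$ define
$$
d_a=g(B)-h(B-a),\qquad\rho_a=q^{p(B-a)-p(B)},\qquad\mathcal Lg(B)=\sum_{a\in B}\rho_ad_a .
$$
The operator $\mathcal L$ is self-adjoint for $w$, and
$$
\langle g,\mathcal Lg\rangle_w=\sum_Bw\sum_a\rho_ad_a^2=\sum_\varphi q^{p(\varphi)}\sum_af(\varphi+a)\bigl(g(\varphi+a)-h(\varphi)\bigr)^2 .
$$

For $a\ne b$ we have $w\rho_a\rho_b=fq^{p(B-a-b)}$, unless $\{a,b\}$ is marked. In that case the two sides are $wq^{-2}$ and $wq^{-1}$. Expanding the square gives
$$
\|\mathcal Lg\|_w^2-\langle g,\mathcal Lg\rangle_w=\sum_\sigma q^{p(\sigma)}\sum_{a\ne b}F_{ab}d_ad_b+(q^{-2}-q^{-1})\sum_Bw\!\!\sum_{\substack{\{a,b\}\subset B\\ \rm marked}}\!\!(d_a+d_b)^2 .
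$$

Fix $\sigma$ with $F\neq0$, and write $g_{ab}=g(\sigma+a+b)$ and $h_a=h(\sigma+a)$. Subtract a constant from $g$ so that $\mathbf 1^TFh=0$. Because $h_a$ is the weighted mean of row $a$,
$$
\sum F_{ab}(g_{ab}-h_a)(g_{ab}-h_b)=\sum F_{ab}(g_{ab}-h_a-h_b)^2-h^TFh .
$$
Since $\mathbf 1^TF\mathbf 1>0$ and $F$ has only one positive eigenvalue, $h^TFh\le0$.

Thus $\|\mathcal Lg\|_w^2\ge\langle g,\mathcal Lg\rangle_w$, and every nonzero eigenvalue of $\mathcal L$ is at least $1$. By connectedness, its kernel consists of the constants. Hence $\min_h\sum w(g-h)^2\le\langle g,\mathcal Lg\rangle_w$, and the limit $q\to0$ gives the lemma. ∎

### B. Two admissible weights

*Free worldlines.* The weight $u(\omega)u(\omega')$ is admissible as a function of the token set. It remains so if some legs are forbidden and some tokens are held fixed.

Connectedness holds cell by cell. If two tokens are missing from different cells or spins, $F$ has the form $\alpha\gamma^T+\gamma\alpha^T$, which has at most one positive eigenvalue. If they are missing from the same plaquette and spin, $F$ is a diagonal rescaling of a principal submatrix of
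$$
\begin{pmatrix}0&1&s&c\\1&0&c&s\\s&c&0&1\\c&s&1&0\end{pmatrix}.
$$
Its eigenvalues are $1+c+s$, $1-c-s$, $c-s-1$ and $s-c-1$, and only the first is positive.

*Interaction vertices.* Let $I,J$ be sets of points with $|I|=|J|$. Define $S(I,J)$ as the set of one-spin configurations with
$$
n_v^--1_I(v)=n_v^+-1_J(v)\in\{0,1\}\quad\text{for all }v .
$$
Let $\Phi(I,J)$ be the one-spin fermionic checkerboard trace with an annihilation operator inserted at each point of $I$ and a creation operator at each point of $J$. At a common point the annihilation acts first.

In the occupation basis, $\Phi(I,J)$ is a sum of $\pm u(\omega)$ over $S(I,J)$. Therefore
$$
|\Phi(I,J)|\le u(S(I,J)). \tag{4}
$$
Equality holds for $I=J$, where all insertions are number operators. The other factors in the trace are exponentials of number-conserving quadratic operators. Wick's theorem [12] thus gives $\Phi(I,J)=\pm\Phi(\emptyset,\emptyset)\det G_{J,I}$ for one real $M\times M$ matrix $G$.

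Let $e_v$ and $G_v$ be the columns of the identity and of $G$. Encode $(I,J)$ by the set $\{e_v:v\notin J\}\cup\{G_v:v\in I\}$, and put
$$
f(I,J)=\lambda^I\Phi(I,J)^2,\qquad\lambda^I=\prod_{v\in I}\lambda_v . \tag{5}
$$
Up to a constant, these are the squared maximal minors of the matrix with columns $e_v$ and $\sqrt{\lambda_v}\,G_v$. Their support is connected by basis exchange. Each $F$ has the form
$$
F_{ab}=(\alpha_a\gamma_b-\alpha_b\gamma_a)^2=\alpha_a^2\gamma_b^2+\gamma_a^2\alpha_b^2-2(\alpha_a\gamma_a)(\alpha_b\gamma_b),
$$
with at most one positive eigenvalue. So (5) is admissible. This weight also underlies [9,10].

### C. Lines and their exchange

Call a leg *unmatched* in $(\omega,\omega')$ if its two occupancies differ. A cell has zero, two or four unmatched legs. If it has two, we join them. If it has four, we pair them by the labeling rule of the loop-exchange algorithm [2], which splits the weight using $c^2=1+s^2$:

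| States of the plaquette | Pairing | Labeled weight |
|---|---|---|
| full and empty | vertical | $1$ |
| two stays on opposite sides | vertical | $1$ |
| two stays on opposite sides | horizontal | $s^2$ |
| two opposite hops | horizontal | $s^2$ |

We also join the two legs of a point when both are unmatched. The result is a set of closed loops and open *lines*. The lines end at the points that carry exactly one defect.

Exchanging the occupancies of $\omega$ and $\omega'$ along a line preserves the labeled weight $u(\omega)u(\omega')$. In a cell with two unmatched legs, it swaps the two states. In a cell with four, it moves between states with the same pairing and labeled weight. The exchange is an involution, and it transfers each end defect to the other configuration.

Consider the labeled configurations that have sources at only one point and have a line that goes farther than $R$ from one of its ends. We denote their total weight, including the interaction factor in (1), by $Z\delta_R$.

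### D. The variance bound

Let $\mathcal E_0$ and $\mathcal E_{\rm near}$ be the sums of $D_\varphi$ over source-free faces and near faces, respectively.

**Proposition 1.** *For any function $g$ of configurations with or without defects, and any $R\le\infty$,*
$$
Z\,{\rm Var}\,g\le9\,[M\mathcal E_0(g)+\mathcal E_{\rm near}(g)]+3Z\delta_R\,({\rm osc}\,g)^2 . \tag{6}
$$

*Proof.* We use one observation twice. By (1), the sum of $\lambda^Iu(\omega)u(\omega')$ over the sets $I$ whose lower legs are occupied in both spins equals $W(x)$. A sum of minima is at most the minimum of the sum. Hence the terms that Lemma 1 produces for a fixed face $\varphi$ and different sets $I$, weighted by $\lambda^I$, add up to at most $D_\varphi$.

*Step 1: fixed vertices.* Expanding (1) gives $Z=\sum_XZ_X$ with $Z_X=f(X,X)$. Let $\bar g(I,J)$ be the mean of $g$ on $S(I,J)\times S(I,J)$ under the weight $u(\omega)u(\omega')$. Let ${\rm Var}_X$ be the corresponding variance for $I=J=X$. Then
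$$
Z\,{\rm Var}\,g=\sum_XZ_X{\rm Var}_Xg+\min_h\sum_XZ_X\bigl(\bar g(X,X)-h\bigr)^2 . \tag{7}
$$
Apply Lemma 1 to free worldlines, forbidding tokens on the lower legs of $X$ and marking the two legs of every point for each spin. The proper configurations are closed and the proper faces are source-free. Therefore
$$
\sum_XZ_X{\rm Var}_Xg\le\mathcal E_0(g). \tag{8}
$$

*Step 2: changing the vertices.* We bound the second term of (7) by applying Lemma 1 to (5), with the pairs $\{e_v,G_v\}$ marked. The proper sets of full size have $I=J$. The proper faces are $(I,I+v)$ with $v\notin I$. Fix such a face.

Let $\Omega$ be the set of one-spin configurations with $n^-=1$ on $I$ and no source outside $v$. It is the disjoint union of its closed part $S_v$ and the sets $S_a$, $a\ne v$, with a source at $v$ and a sink at $a$. Put $b_a=u(S_a)$, and let $\bar g_a$ be the mean of $g$ on $S_a\times S_a$. Empty sets are omitted.

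The face has the following completions.

- For each $a\ne v$ there is one, obtained by adding $G_a$ if $a\notin I$ and $e_a$ if $a\in I$. Its set of configurations is $S_a$. By (4) and $\lambda_a\le1$, its weight is at most $\lambda^Ib_a^2$.
- Adding $e_v$ gives $X=I$, with set $S_v$ and weight $\lambda^Ib_v^2$.
- Adding $G_v$ gives $X=I+v$, with a subset of $S_v$ and weight $Z_{I+v}\le\lambda^Ib_v^2$.

For the last completion, Jensen's inequality gives $Z_{I+v}(\bar g(I+v,I+v)-\bar g_v)^2\le Z_I{\rm Var}_Ig$. Using $(\xi+\xi')^2\le2\xi^2+2\xi'^2$, we find that the face contributes at most
$$
3\lambda^I\Lambda+2Z_I{\rm Var}_Ig, \tag{9}
$$
where, with $w=\sum_ab_a^2$,
$$
\Lambda=\min_h\sum_ab_a^2(\bar g_a-h)^2=\frac1{2w}\sum_{a\ne a'}b_a^2b_{a'}^2(\bar g_a-\bar g_{a'})^2 . \tag{10}
$$

*Step 3: moving the sinks.* Draw $\omega\in S_a$ and an auxiliary $\omega^*\in S_{a'}$ independently with weights $u$, and draw their labels. They have one line, from $a$ to $a'$. By Sec. IV C, the exchange along it turns $\omega$ into a correctly distributed element of $S_{a'}$. Let $p_{aa'}$ be the probability that this line goes farther than $R$ from $a$.

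Doing this independently for both spins couples $x\in S_a\times S_a$ to $\hat x\in S_{a'}\times S_{a'}$, and
$$
(\bar g_a-\bar g_{a'})^2\le\mathbb E\,(g(x)-g(\hat x))^2 .
$$
Let $a_*$ maximize $b_a$, and let $\mathcal B$ be the box of radius $2R$ about $a_*$. Call an outcome *good* if $a$ is within $R$ of $a_*$ and both lines stay within $R$ of $a$. In a good outcome, $a,a'\in\mathcal B$ and $x=\hat x$ outside $\mathcal B$.

If $a$ is farther than $R$ from $a_*$, then $p_{aa_*}=1$ and so $b_a^2\le b_ab_{a_*}p_{aa_*}$. Also $b_a^2b_{a'}^2/w\le b_ab_{a'}/2$. The outcomes that are not good therefore contribute to (10) at most
$$
({\rm osc}\,g)^2\sum_{a\ne a'}b_ab_{a'}p_{aa'} .
$$
Now read $(\omega,\omega^*)$ as a two-spin configuration. After multiplication by $\lambda^I$ and summation over $I$ and $v$, this contribution is at most $Z\delta_R({\rm osc}\,g)^2$.

For the good outcomes, divide the elements of $\Omega\times\Omega$ that have no sink outside $\mathcal B$ into classes that agree outside $\mathcal B$. Let $m(x)$ be the mean of $g$ on the class of $x$. Since $m(x)=m(\hat x)$,
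$$
(g(x)-g(\hat x))^2\le2(g(x)-m(x))^2+2(g(\hat x)-m(\hat x))^2 .
$$
The good outcomes thus contribute to (10) at most
$$
2\sum_{a\in\mathcal B}\ \sum_{x\in S_a\times S_a}u(\omega)u(\omega')\,(g(x)-m(x))^2 . \tag{11}
$$

Enlarge this sum to the full classes, and apply Lemma 1 to each class. Here the tokens outside $\mathcal B$ are fixed, the lower legs of $I$ are forbidden, and the legs of each point of $\mathcal B$ other than $v$ are marked. Every proper face has all its sinks in $\mathcal B$ and no source outside $v$. It is therefore either source-free or near.

A near face determines $v$, while a source-free face occurs for at most $M$ values of $v$. After multiplication by $\lambda^I$ and summation over $I$ and $v$, (11) is at most $2(M\mathcal E_0+\mathcal E_{\rm near})$.

Combining these estimates with (7)–(9) gives
$$
Z\,{\rm Var}\,g\le(1+2M)\mathcal E_0+6(M\mathcal E_0+\mathcal E_{\rm near})+3Z\delta_R({\rm osc}\,g)^2 ,
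$$
which implies (6). ∎

### E. Weights of configurations with defects

**Lemma 2.** *In the sum defining $Z$, replace the two-spin matrices of some cells by arbitrary matrices $O$. At some points, also let arbitrary matrices $O$ connect the lower legs to the upper legs. The resulting sum has modulus at most $Z\prod_O(e^{2\tau t}\|O\|)$.*

*Proof.* Let $K_1,K_2$ be the two layers of cell matrices and $d$ the diagonal weight of a slice. With $T=K_1^{1/2}dK_2^{1/2}$, we have $Z={\rm Tr}(TT^\dagger)^L=\|T\|_{2L}^{2L}$.

Absorb each point matrix into the cell above it. Each layer becomes $K^{1/2}YK^{1/2}$, where $Y$ is a tensor product over cells. A two-spin cell matrix has its spectrum in $[e^{-2\tau t},e^{2\tau t}]$, so the product of the norms of the $Y$'s is at most $\prod_O(e^{2\tau t}\|O\|)$. The trace contains $2L$ factors $T$ or $T^\dagger$, and Hölder's inequality for Schatten norms gives the claim. ∎

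In particular, the configurations with any prescribed placement of at most six defects have total weight at most $CZ$. At strong coupling, a Peierls argument shows in addition that lines are short.

**Lemma 3.** *Let $U\ge16t$. Prescribe the $j$ points that carry two defects, the number $p$ of lines, and one starting leg for each line, with $j+p\le3$. The total labeled weight is at most $CZy^{-p}$. If the first line must go farther than $R$ from its start, the bound gains a factor $e^{-R/200}$.*

*Proof.* First fix the lines completely. On each line, overwrite the occupancies of one spin by those of the other.

At a lower leg on the line, the two choices of spin multiply the diagonal weight by factors whose product is $1+\lambda_v\ge e^{y/2}$. A line that makes $n$ passages through cells contains at least $n-1$ lower legs. The better choice of spin therefore increases the diagonal weight by at least $e^{y(n-1)/4}$, and we make this choice.

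Given the lines and the $2^p$ possible choices, the map is injective. Labels in cells that no line visits are summed out. We compare the remaining cell weights with those of the image, now writing $c=\cosh\tau t$ and $s=\sinh\tau t$.

- *Vertical passage.* The original weight is at most $c$. The image has no hop, so its weight is at least $1$. We keep the cell matrix and pay a factor $c$.
- *Diagonal passage.* The original weight is at most $s$. The possible images form part of a permutation matrix. We replace the cell by a matrix of norm at most $s$.
- *One horizontal passage.* With two unmatched legs, the weight is at most $sc$ and the images fill a $2\times2$ block. With four, the labeled weight is at most $s^2$ and the images lie in a $4\times4$ block. We replace the cell by a matrix of norm at most $2sc+4s^2$.
- *Two horizontal passages.* The norm is at most $2s^2$, which is less than the square of the preceding bound.

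The image can have defects only at the at most six original defect points. There we insert the $4\times4$ matrix of ones. Lemma 2 then bounds the sum over images.

It remains to sum over the lines. A passage changes $l$ by at most one, and only a nonvertical passage changes $i$. Insert a factor $e^{y/200}$ for each passage and a further $e^{1/200}$ for each nonvertical one. These factors multiply to at least $e^{R/200}$ on a line that goes farther than $R$.

Summed over the three ways to continue, one passage contributes at most
$$
\vartheta=e^{-y/4+y/200}\bigl[c+e^{1/200+2\tau t}s(1+2c+4s)\bigr].
$$
For $\tau t\le y/16\le1/16$, the bracket is at most $1+3.75\,\tau t$. Hence $\vartheta\le e^{-y/100}$, and each line contributes at most $e^{y/4}\sum_{n\ge1}\vartheta^n\le C/y$. ∎

### F. Autocorrelation times and costs

*Proof of Theorem 1.* Take $R=\infty$ in (6), so that $\delta_R=0$ and every anchored face is near. With (3),
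$$
{\rm Var}\,g\le18M^2\langle g,(1-Q)g\rangle_\pi .
$$
Since $Q\ge0$, the nontrivial eigenvalues of one MCS lie in $[0,e^{-1}]$.

With $0,1,2,3$ sources, the defects can be placed in $1$, $O(M^2)$, $O(M^4)$, $O(M^5)$ ways. The last count uses the coincidence of two sources. The corresponding values of $r(x)$ are at most $2M^2$, $4M$, $2M$ and $2$. Lemma 2 and (3) give the cost $CM^5$. ∎

*Proof of Theorem 2.* The rates of $A_R$ are at least $1/M$ times those of $A$, so $\tau_{\exp}\le M$.

A configuration counted in $\delta_R$ has one line and at most one point with two defects. Lemma 3 gives $\delta_R\le CM^2y^{-1}e^{-R/200}\le\delta$.

Let $\mathsf v_n={\rm Var}(Q^ng)$. The oscillation of $Q^ng$ does not increase, and $1-Q^2\ge1-Q$. By (3) and (6),
$$
\mathsf v_n-\mathsf v_{n+1}\ge\frac{\mathsf v_n-3\delta({\rm osc}\,g)^2}{18M^2}.
$$
As usual for a weak Poincaré inequality [13], iteration gives
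$$
\mathsf v_n\le e^{-n/(18M^2)}\,{\rm Var}\,g+3\delta({\rm osc}\,g)^2 . \tag{12}
$$
For $k$ MCS, apply the bound on $\tau_{\exp}$ to half of the updates. The covariance over the other half equals $\mathsf v_{9M^2k/2}$. Thus
$$
\Gamma_g(k)\le e^{-k/4}+3\delta\,e^{-k/(2M)}({\rm osc}\,g)^2/{\rm Var}\,g ,
$$
and summation over $k$ gives the bound on $\tau_{\rm int}^g$.

For the cost, note that a configuration with $k$ sources contains $k$ objects, each a line or a point with two defects. Each object has $O(M)$ starting positions, and a box of radius $4R$ has $O(R^2/y)$ points. Lemma 3 gives the following bounds, up to constants.

| Configurations | Weight$/Z$ | $r(x)$ |
|---|---|---|
| closed | $1$ | $M^2$ |
| one source | $M/y$ | $M$ |
| two sources | $M^2/y^2$ | $R^2/y$ |
| three sources, sinks pairwise within $4R$ | $M^2R^2/y^3$ | $1$ |
| three sources, otherwise | $M^3/y^2$ | $1/M$ |

In the third row, $O(R^2/y)$ tokens have rate $1$ and the rest have rate at most $1/M$. In the last two rows, one object is the coinciding pair of sources. Each of the other two contains a sink, at which we start it. In the fourth row these two starting points lie within $4R$ of each other.

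Inserting the table into (3) gives the cost $CM^2R^2/y^3$. ∎

### G. Equilibration and the partition function

*Proof of Theorem 3.* We use thermodynamic integration in the chemical potential. Let $\mathcal S(x)=\sum_v(n_v+n'_v)\in[0,2M]$. Let $Z_\theta$ and $\pi_\theta$ belong to the weight $We^{\theta\mathcal S}$. Theorem 2 and (12) hold for every $\theta$.

Bounding the layers in each particle-number sector gives
$$
1\le Z_\theta\le\bigl(1+e^{2L\theta+\beta(\max|\mu_i|+2t)}\bigr)^{2N}.
$$
At $\theta_0=-\mathcal V/M$ we have $\ln Z_{\theta_0}\le\epsilon/10$, and the empty configuration has probability above $1/2$.

Divide $[\theta_0,0]$ into $n=\lceil100\mathcal V/\epsilon^2\rceil$ intervals of length $\Delta$, with left ends $\theta_j$. Start from the empty configuration. At each $\theta_j$ in turn, run $k$ MCS and record the configuration $x_j$. The estimate of $\ln Z$ is $\Delta\sum_j\mathcal S(x_j)$.

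Suppose first that the $x_j$ are independent and exactly distributed. Since $\langle\mathcal S\rangle_\theta$ is increasing, the Riemann sum has bias at most $2M\Delta$. Within an interval, $\pi_{\theta_j}\le2\pi_\theta$. The variance is therefore at most
$$
2\Delta\int_{\theta_0}^0{\rm Var}_\theta\,\mathcal S\,d\theta\le4M\Delta\le\epsilon^2/25 .
$$

For the actual samples, apply (12) to densities with values in $[0,2]$. In $k$ MCS, any measure bounded by $2\pi_\theta$ comes within $\kappa=(e^{-k}+12\delta)^{1/2}$, in $\ell^1$, of the multiple of $\pi_\theta$ with the same mass. By induction, the law of $x_j$ is within $n\kappa$ of $\pi_{\theta_j}$. The same induction applies after weighting that law by $\mathcal S(x_j)/2M$. So the first and second joint moments of the variables $\mathcal S(x_j)/2M$ are within $O(n\kappa)$ of their ideal values.

An inverse polynomial $\kappa$ makes these errors negligible, and it requires only logarithmic $k$ and $R$. Chebyshev's inequality then gives accuracy $\epsilon$ with probability above $0.9$.

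Apart from events of total probability $O(n^2\kappa)$, each stage starts from a measure bounded by twice its equilibrium measure. Its mean cost is then at most twice the equilibrium cost. By Markov's inequality, stopping at a large constant times the total mean keeps the success probability above $3/4$. This proves the first claim.

For the ground-state energy, take $\beta=O(N/\epsilon)$, so that the free energy is within $N\ln4/\beta\le\epsilon/3$ of it. Up to the known normalization in (1), $TT^\dagger$ is the symmetric second-order product formula for $e^{-\tau H}$. For $\tau N=O(1)$, the commutator bound of [14] gives a norm error $O(N\tau^3)$. Both operators then have spectra bounded above and below by positive constants, so the free energy shifts by $O(N\tau^2)$.

It suffices to take $\tau$ to be a small constant times $\sqrt\epsilon/N$ and to estimate $\ln Z$ to constant accuracy. Then $M=O(N^3\epsilon^{-3/2})$, $y^{-1}=O(N\epsilon^{-1/2})$ and $\mathcal V=O(N^2/\epsilon)$. The total is $\tilde O(N^{11}\epsilon^{-11/2})$. ∎

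### H. Comparison with the loop algorithms

No analogue of these bounds holds for the combination $PLL_{\rm ex}$ of plaquette flips, loop flips and loop exchanges in [2]. The mechanism is the known slowing of loop updates in a field [15].

Take uniform couplings and zero magnetic field, with an interaction of either sign. By continuity, choose $\mu$ so that the empty configuration has probability $1/2$. Let $\varepsilon_1$ be the potential energy of adding one electron. Keeping only hops across the first bond shows that the one-electron sector has relative weight at least $2e^{\beta(t-\varepsilon_1)}$. This is at most $1$, so $2e^{-\beta\varepsilon_1}\le e^{-\beta t}$.

Plaquette flips and loop exchanges leave the empty configuration unchanged. Its at most $2N$ loops all wind in time, and each is flipped with probability at most $e^{-\beta\varepsilon_1}$. The probability of leaving it in one sweep is therefore at most $Ne^{-\beta t}$. After $k$ sweeps, its indicator has
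$$
\Gamma(k)\ge1-2kNe^{-\beta t}.
$$
Decorrelation thus takes at least of order $e^{\beta t}/N$ sweeps. For attractive coupling, Theorem 1 decorrelates the same observable in polynomial time.

## V. Conclusion

We have shown that worldline simulations of the half-filled repulsive and the attractive Hubbard chain can be made to decorrelate in polynomial time at all temperatures and couplings, using only single-plaquette steps. This includes the particle-number mode that remained slow in [2]. For $|U|\ge16t$, the cost per independent measurement is nearly quadratic in the space-time volume. In that regime, the operation count for the ground-state energy of the chain falls from $\tilde O(N^{13}\epsilon^{-13/2})$ [10] to $\tilde O(N^{11}\epsilon^{-11/2})$. The determinantal algorithms [9,10] remain more general, since they apply in any dimension.

The threshold $16t$ enters only through Lemma 3, while Proposition 1 holds at every coupling. The Mott gap [16] suggests that the lines of the uniform half-filled chain are short for every $U>0$. That would extend the nearly quadratic bound to the couplings simulated in [2], but we have not proved it. Our constants are not optimized, and we make no claim about speed in practice.

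Two settings of [2] are not covered. On a ring, winding worldlines carry signs, and equality in (4) fails for closed configurations. For the doped repulsive chain, both algorithms remain correct once the appropriate diagonal weight is used in (1). However, the two spins then have different determinants, so (5) is no longer a square. A polynomial bound for that case remains open.
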